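\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\begin{center}
{\Large Uniform bounds on the influence of the boundary\\
on the avalanches in the sandpile automaton}
\end{center}

\begin{abstract}
We study analytically how an open boundary affects the avalanches started at the center of the two--dimensional critical height sandpile. Suppose that the system is centrally symmetric and contains a square of half--width $L$. We prove that every event within distance $r$ of the center, however rare, has the same stationary probability as on the infinite lattice up to a \emph{relative} error $O((r/L)^2\ln(L/r))$. For a boundary of arbitrary shape the error is $O(r/L)$. Both exponents are optimal. The boundary--induced anisotropy of the avalanches of radius $r$ is thus bounded in terms of $r/L$ alone, whether or not repeated topplings are counted.
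\end{abstract}

The sandpile automaton of Bak, Tang and Wiesenfeld \cite{btw} is the standard example of self--organized criticality. If all grains are added at one site its dynamics is deterministic, yet avalanches of all sizes still occur \cite{wtm}. Peng and Herrmann \cite{ph} simulated this version and found that a distant boundary leaves its mark on the avalanches. Small ones look isotropic, large ones in a square prefer the diagonals, and the anisotropy seems to depend only on the ratio of distance to system size. Dhar's formula \cite{dhar} explains part of this: if all avalanches are pooled and repeated topplings are counted, the mean number of topplings is the Green function of the system. It says nothing about avalanches of a given size, or about the count in which each toppled site is recorded once.

For these one needs the stationary measure itself. It converges as the system grows \cite{aj}, and Gamlin and J\'arai \cite{gj} bounded the additive error by a small inverse power of the system size $L$. Corrections of order $L^{-2}$ and $L^{-2}\ln L$ have been calculated for the height of a single site \cite{bip,pr} (see also \cite{ej}). Large avalanches, however, are rare. The probability of reaching distance $r$ tends to zero \cite{br}, no faster than $r^{-3/4+o(1)}$ \cite{bhj}, and its true order is not known. An additive error bound therefore gives no information on them when $r$ is a fixed fraction of $L$.

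In this paper we bound the relative error, uniformly over all events and all scales, and with the best possible powers of $r/L$. No knowledge of the avalanche exponents is needed.

Let $B_n=\{x\in\mathbb Z^2:\|x\|_\infty\le n\}$, and call the sites with $\|x\|_\infty=n$ ring $n$. The system is a finite set $D\supset B_L$. Stable heights are $1,\dots,4$, and a site with $h(x)>4$ topples:
\begin{equation}
h(x)\to h(x)-4,\qquad h(y)\to h(y)+1\quad\hbox{for the four neighbors $y$ of $x$}.
\end{equation}
Grains that leave $D$ are lost. Let $\nu_D$ be the uniform measure on the recurrent configurations and $\nu$ its infinite--volume limit. Adding a grain at the origin permutes the recurrent configurations \cite{dhar}. Hence $\nu_D$ is the time average of the centrally driven automaton, averaged over its periodic orbits.

\medskip\noindent{\bf Theorem.} {\em There is an absolute constant $C$ such that for $r\ge1$, $L\ge Cr$, every finite $D\supset B_L$ and every event $A$ determined by the heights in $B_r$,}
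\begin{equation}\label{main1}
|\nu_D(A)-\nu(A)|\le C\,\frac rL\,\nu(A).
\end{equation}
{\em If $D=-D$, as for a centered square or disc, then}
\begin{equation}\label{main2}
|\nu_D(A)-\nu(A)|\le C\Big(\frac rL\Big)^2\ln\Big(\frac Lr\Big)\,\nu(A).
\end{equation}
{\em Neither power of $r/L$ can be increased.}\medskip

The heights in $B_r$ decide whether an avalanche stays in $B_{r-1}$, and if it does they decide its whole history. So the Theorem applies to the probability of reaching ring $r$, and to the probability of each individual smaller avalanche. It also applies to the mean count of topplings at any site, recorded in either of the two ways of ref.~\cite{ph} and restricted to avalanches of any prescribed radii below $r$. In particular, for these avalanches the ratio of the diagonal to the axial count in a square equals its infinite--lattice value times $1+O((r/L)^2\ln(L/r))$.

The proof has five steps. We express the probability of a height pattern as a number of spanning forests, and compute how two simple forest counts depend on $D$. We then estimate the number of forests up to constant factors, and show that three separate branches rarely cross a wide annulus. Finally we cut each forest at the first scale where at most two branches remain.

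Below, $C$ and $c$ are positive absolute constants, and radii are rounded where necessary. We regard $D$ as a graph in which all outside sites form one vertex $s$, the sink. We write $t(G)$ for the number of spanning trees of a graph $G$, and $G/K$ for $G$ with the set $K$ identified to a point. The toppling matrix is $\Delta$, and the energy of a function is the sum of its squared differences along edges. The potential kernel satisfies $\Delta\Gamma=-\delta_0$ and $\Gamma(x)=\frac1{2\pi}\ln|x|+{\rm const}+O(|x|^{-2})$. We use the Harnack inequality and the interior gradient estimates for harmonic functions \cite{ll}, and the following facts from ref.~\cite{lp}.
\begin{itemize}
\item The number of two--tree spanning forests separating two vertices is $t(G)$ times the resistance between them.
\item Wilson's algorithm: the branches of a uniform rooted forest can be generated, in any order, as loop--erased walks stopped on the part already built.
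\item Feder--Mihail monotonicity: let $T,T'$ be uniform spanning trees of $G,G'$. If $G'$ comes from $G$ by identifying vertices, they can be coupled so that $T'\subset T$. If $G'$ is a connected subgraph of $G$, they can be coupled so that $T\cap G'\subset T'$.
\end{itemize}

\bigskip
We first pass from heights to forests. Fix heights $\xi$ on $K=B_r$. It suffices to prove (\ref{main1}) and (\ref{main2}) for the event that $h=\xi$ on $K$. In the burning test \cite{dhar,md} the sink is burnt at the start, and a site burns once its height exceeds the number of its unburnt neighbors. A configuration is recurrent exactly when every site burns, and there are $t(D)$ such configurations.

By a \emph{forest} we now mean a spanning forest in which each tree has exactly one root in $K\cup\{s\}$. Let the sites of $K$ burn by the rule above, and let every other site burn as soon as its root has burnt. Call the forest \emph{admissible} if everything burns, and let $n(D)$ be the number of admissible forests. Then
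\begin{equation}\label{forest}
\nu_D(\xi)=n(D)/t(D).
\end{equation}
To see this, replace the heights outside $K$, one site at a time, by arrows along one of the four edges. A site with an arrow burns when the head of the arrow has burnt. Fix the data at all sites but $x$, and suppose that $m$ neighbors of $x$ burn while $x$ is held unburnt. Exactly $m$ heights make $x$ burn, and so do exactly $m$ arrows. Once $x$ burns, the outcome does not depend on the data at $x$. So each replacement preserves the number of completely burning assignments. At the end the arrows of such an assignment contain no cycle, which gives (\ref{forest}). This is a variant of the burning bijections of refs.~\cite{md,jw,gj}, and of the equivalence of threshold and live--edge models in ref.~\cite{kkt}.

Admissibility depends only on the roots of the sites adjacent to $K$. It requires at least one of these roots to be $s$, and it is preserved if some of them are changed to $s$.

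\bigskip
Our second step concerns local changes of the graph. Let $L\ge16R$. Let $X$ be obtained from $B_R$ by deleting edges, deleting sites of $B_{R-1}$ and identifying sites, and let $X_D$ be $D$ with $B_R$ replaced by $X$. If $X_D$ is connected and $y_1,y_2$ are two vertices of $X$, let $\pi_D$ be the probability that a random walk on $X_D$ from $s$ hits $y_1$ before $y_2$. Put $\kappa=2$ if $D=-D$, and $\kappa=1$ otherwise. We claim that there are numbers $\gamma,\pi$ independent of $D$ such that, uniformly in $X$,
\begin{align}
t(X_D)/t(D)&=\gamma\,\exp\big(O(R^2/L^2)\big),\label{det}\\
\pi_D&=\pi\,\big(1+O((R/L)^\kappa)\big).\label{hit}
\end{align}

Take a cutoff $\chi$ that is $0$ on $B_{2R}$ and $1$ outside $B_{3R-1}$, with first and second differences $O(R^{-1})$ and $O(R^{-2})$. Let $f$ be harmonic on $B_{5R}\setminus B_R$. Let $m_f$ be its oscillation on $3R/2\le\|x\|_\infty\le4R$, and $f_0$ one of its values there. Let $\sigma_f$ be the restriction of $\Delta(\chi(f-f_0))$ to $B_{3R}$. The gradient estimate gives $\sum|\sigma_f|\le Cm_f$. If $f$ is bounded and harmonic everywhere outside $B_R$, Liouville's theorem gives $\sum\sigma_f=0$ and, for $\|x\|_\infty\ge4R$,
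\begin{equation}\label{decay}
f(x)-f(\infty)=-\sum_y\sigma_f(y)\Gamma(x-y)=O(m_fR/|x|).
\end{equation}

To prove (\ref{det}), apply the matrix--tree theorem with a site of ring $R$ grounded, and eliminate all vertices off that ring, including $s$. This gives
\[
t(X_D)=\alpha_X\,\beta_D\,\det(Q_X+Q_D).
\]
Here $\alpha_X$ and $\beta_D$ are the determinants of the inner and outer blocks. The quadratic forms $Q_X$ and $Q_D$ act on functions on the ring that respect the identifications. They give the least energy of an extension inwards, and of an extension outwards that is constant off $D$. Let $Q_\infty\le Q_D$ be the outer form without the last constraint. Its minimizer $f$ is the bounded harmonic extension, and $m_f^2\le CQ_\infty$.

Put $u=f-f(\infty)$, and let $\eta$ rise linearly from $0$ on $B_{L/2}$ to $1$ outside $B_L$. The function $f-\eta u$ is a competitor for $Q_D$. By minimality, $f$ is orthogonal in energy to $\eta u$ and to $\eta^2u$. Hence
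\[
Q_D-Q_\infty\le\sum_{\langle xy\rangle}u(x)u(y)(\eta(x)-\eta(y))^2\le\frac C{L^2}\sum_{L/2\le\|x\|_\infty\le L+1}u(x)^2 .
\]
Each $u(x)$ is linear in the values on the ring, and $u(x)^2\le C(R/L)^2Q_\infty$ by (\ref{decay}). So the trace of $Q_D-Q_\infty$ relative to $Q_X+Q_\infty$ is at most $C(R/L)^2$. Replacing $Q_D$ by $Q_\infty$ thus changes the logarithm of the determinant by at most this much. Dividing by the same formula for the unchanged box cancels $\beta_D$ and proves (\ref{det}).

To prove (\ref{hit}), let $v(x)$ be the probability of hitting $y_1$ before $y_2$ on the infinite changed lattice, and put $\pi=v(\infty)$. Harnack's inequality gives $m_v\le C\pi$. Short $y_1$ and $y_2$ together and send a unit current from them to $s$. Let $\psi$ be its potential, with $\psi=0$ off $D$, and let $J(z)$ be the current arriving at the site $z\notin D$. By reversibility the current leaving $y_1$ is $\pi_D$. Since $v$ is bounded, its own currents out of $y_1$ and $y_2$ cancel, so Green's identity reads
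\begin{equation}\label{green}
\pi_D=\sum_zJ(z)v(z).
\end{equation}
As $J$ is a probability distribution, (\ref{decay}) gives (\ref{hit}) with $\kappa=1$.

For $\kappa=2$ we need $m_\psi\le C$. The current through each level cut of $\psi$ is at most $1$. So the energy of $\psi$ on any set is at most its oscillation on that set. Let $d(e)$ be the distance of an edge $e$ of $B_{5R}\setminus B_R$ from the complement of this annulus, and let $N=\max_e d(e)|\nabla_e\psi|$. On the disc of radius $d(e)/2$ about a maximizing edge the oscillation, and hence the energy, is at most $CN$. The mean value inequality for $\nabla\psi$ then gives $N^2\le CN$. (If $d(e)$ is bounded, use $|\nabla\psi|\le1$.) Thus $N\le C$ and $m_\psi\le C$.

Let $H_D(x,z)$ be the exit law of a walk in the unchanged system. The function $\psi_0+\chi(\psi-\psi_0)$ vanishes off $D$ and has Laplacian $\sigma_\psi$ in $D$. Therefore $J=\sum_x\sigma_\psi(x)H_D(x,\cdot)$, and (\ref{decay}) and (\ref{green}) give
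\[
\pi_D-\pi=-\sum_{x,y}\sigma_\psi(x)\sigma_v(y)\,g(x,y),\qquad
g(x,y)=\sum_zH_D(x,z)\,[\Gamma(z-y)-\Gamma(z)].
\]
For $y\in B_{3R}$ the function $g(\cdot,y)$ is harmonic and $O(R/L)$ on $D$. So it varies by $O(R^2/L^2)$ on $B_{3R}$. If $D=-D$, then $g(0,y)$ is an average of $\frac12[\Gamma(z-y)+\Gamma(z+y)]-\Gamma(z)=O(R^2/L^2)$. This completes the proof of (\ref{hit}).

\bigskip
The third step determines $n(D)$ up to constant factors, uniformly in $\xi$. Put $\rho=\lambda r$, where $\lambda\ge4$ is a constant to be fixed below. Let $S$ be the probability that a uniform forest of the system $B_\rho$ is admissible. Let $G$ be any connected graph that agrees with the lattice on $B_{4\rho}$ and has its sink outside this box. We claim that
\begin{equation}\label{two}
n(G)\le C\,S\,t(G/K),\qquad\quad n(D)\ge c\,S\,t(D/K)\quad\hbox{if }L\ge32\rho .
\end{equation}

When further sites are identified with the sink, the Feder--Mihail coupling only removes edges. Each site then keeps its root or acquires the root $s$, so admissibility becomes more likely. (The same coupling is used for two sets of roots in ref.~\cite{br}.) Let $T_s$ be the tree of the sink and $T_K$ the union of the other trees. We obtain
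\begin{equation}\label{sand}
S\;{\bf P}(T_K\subset B_\rho)\le{\bf P}({\rm admissible})\le S\;{\bf P}(T_s\hbox{ meets ring }\rho+1).
\end{equation}
For the upper bound, condition on the edges with no end in $B_\rho$. Admissibility is impossible unless they join $s$ to ring $\rho+1$. Its conditional probability is at most $S$, by identifying everything outside $B_\rho$ with $s$. For the lower bound, first generate the branches of all sites outside $B_\rho$. If they all end at $s$, what remains is a uniform forest of a subsystem of $B_\rho$, which is admissible with probability at least $S$.

Next let $U$ be either $T_s$ or $T_K$, and let $\mu$ be the maximum of ${\bf P}(x\in U)$ over $\rho/2\le\|x\|_\infty\le2\rho$. With a constant independent of $\lambda$,
\begin{equation}\label{net}
{\bf P}(U\hbox{ meets ring }\rho+1)\le C\mu .
\end{equation}
We use Schramm's method of successive nets \cite{schramm}. For $0\le j\le\lceil\log_2\rho\rceil$, let $N_j$ consist of the points of a grid of spacing $\lceil2^{-j}\rho\rceil$ within distance $2^{-j/2}\rho/4$ of the ring. Then $|N_j|\le C4^j$, and the last net contains the ring. Generate the branches of $N_{j-1}$, and suppose that none lies in $U$. Each of them travels a distance at least $\rho/5$. To end in $U$, the walk from $x\in N_j$ must avoid them while crossing a strip of width $c2^{-j/2}\rho$, where it is always within $C2^{-j}\rho$ of one of them. In each displacement of order $2^{-j}\rho$ it may encircle the nearest net point, so this has probability at most $C\exp(-c2^{j/2})$. Afterwards it must still reach the right root, which has probability at most $\mu$. Summing over the first net that meets $U$ gives (\ref{net}), because $\sum_j4^j\exp(-c2^{j/2})<\infty$.

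Let $\Omega$ be the resistance between $K$ and $s$, so that there are $\Omega\,t(G/K)$ forests. The function ${\bf P}(x\in T_s)$ is the potential that is $0$ on $K$ and $1$ at $s$, and it carries the current $1/\Omega$. By the maximum principle, its minimum on ring $\rho/2$ is at most $1/\Omega$ times the resistance between $K$ and that ring. By Harnack's inequality, $\mu\le C\ln\lambda/\Omega$ for $U=T_s$. With (\ref{sand}) and (\ref{net}) this gives the first half of (\ref{two}).

For the second half, consider first $D=B_{32\rho}$. Here $\Omega\ge c$, and $\mu\le C/\ln\lambda$ for $U=T_K$. Fix $\lambda$ so large that ${\bf P}(T_K\subset B_\rho)\ge\frac12$. Then at least $c\,t(D/K)$ forests have $T_K\subset B_\rho$. For general $D$, the number of these forests is a sum over the vertex set $W$ of $T_K$. Each term is $t(D-W)$ times a factor independent of $D$, where $D-W$ is the graph with $W$ deleted. By (\ref{det}) with $R=2\rho$, the ratio of this sum to $t(D/K)$ depends on $D$ only through a bounded factor. Now (\ref{sand}) completes the proof of (\ref{two}).

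\bigskip
The fourth step is an estimate for the uniform spanning tree $T$ of $D/K$. Let $5\rho\le a<b\le L/16$. Let $E_{\rm in}$ be the set of edges with an end in $B_{a-1}$, $E_{\rm out}$ those with an end outside $B_b$, and $E_{\rm mid}$ the rest. A \emph{crossing} is a component of $T\cap E_{\rm mid}$ that touches both $E_{\rm in}$ and $E_{\rm out}$. Let $k$ be the number of crossings. We claim that
\begin{equation}\label{three}
{\bf P}(k\ge3)\le C(a/b)^2 .
\end{equation}
The exponent is the one found by Kenyon \cite{kenyon} for three branches, and the comparison with a free inner and a wired outer boundary goes back to ref.~\cite{abnw}. We need the bound for all ways of joining the crossings, so we prove it. We may assume $b\ge100a$. By (\ref{det}) we may also take $D=B_{16b}$, so that the graph is planar.

The edges of $T\cap(E_{\rm in}\cup E_{\rm mid})$ join the crossings into $p$ groups, and those of $T\cap(E_{\rm out}\cup E_{\rm mid})$ join them into $q$ groups. As $T$ is a tree, $p+q=k+1$. The dual tree $T^*$ is also uniform, and its numbers are
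\begin{equation}\label{dual}
p^*=q,\qquad q^*=p,\qquad k^*=k .
\end{equation}
Indeed, contract $T\cap E_{\rm mid}$ and delete the rest of $E_{\rm mid}$. Then $E_{\rm in}$ and $E_{\rm out}$ form connected graphs sharing exactly $k$ vertices, and $p-1={\rm rank}(E_{\rm in})-|T\cap E_{\rm in}|$. The rank of $E_{\rm in}$ in the dual graph is $|E_{\rm in}|-{\rm rank}(E_{\rm in})+k-1$. The same formula for $p^*$ now gives $p^*-1=k-p$. The computation of $q^*$ is identical.

Suppose first that $p\ge3$. Then three sites of $B_a$ lie in different components of $T\cap B_b$. Identify all sites on or outside ring $b$. In the coupled smaller tree, the three sites have disjoint paths to ring $b$. Next delete everything strictly inside ring $a$. In the coupled larger tree, the parts of these paths after their last visit to ring $a$ are still present. So ${\bf P}(p\ge3)\le{\bf P}(\ell\ge3)$, where $\ell$ is the number of trees touching ring $a$ in a uniform forest of the annulus rooted on ring $b$.

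Number the possible roots $1,\dots,n$ counterclockwise. Let $\phi(x)$ be the root of $x$, and let $H_i(x)={\bf P}(\phi(x)=i)$. This function is harmonic, with a reflecting boundary at the hole. Define the antisymmetric weight
\[
w(i,i)=0,\qquad w(i,j)=\frac12-\frac{(j-i)\bmod n}{n}\quad(i\ne j).
\]
If $\ell\ge2$, planarity shows that $\phi$ jumps $\ell$ times along ring $a$ and winds around exactly once. Hence the sum of $w(\phi(x),\phi(y))$ over the counterclockwise edges $xy$ of ring $a$ equals $\frac12(\ell-2)_+$, also when $\ell=1$. Fomin's identity \cite{fomin}, combined with Wilson's algorithm, states that
\[
{\bf P}(\phi(x)=i,\phi(y)=j)-{\bf P}(\phi(x)=j,\phi(y)=i)=H_i(x)H_j(y)-H_j(x)H_i(y).
\]
Therefore
\begin{equation}\label{area}
{\bf E}(\ell-2)_+=2\sum_{i<j}w(i,j)\sum_{xy}\big[H_i(x)H_j(y)-H_j(x)H_i(y)\big].
\end{equation}

Let $M_i$ be the maximum of $H_i$ in $B_{b/2}$. By the maximum principle and Harnack's inequality, $\sum_iM_i\le C$. Let $\tilde H_i$ be harmonic in the full box $B_{b/2}$ and equal to $H_i$ on ring $b/2$. Its energy in $B_a$ is at most $C(aM_i/b)^2$. Let $\mathcal E$ be the energy of $f=H_i-\tilde H_i$ on the box with the hole. Extend $f$ into the hole with energy at most $C\mathcal E$, by subtracting a mean, reflecting, cutting off and using the Poincar\'e inequality.

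Now $f$ is orthogonal in energy to $H_i$ on the box with the hole, and to $\tilde H_i$ on the full box. So $\mathcal E$ equals the energy product of $\tilde H_i$ and $f$ over the deleted edges, and $\mathcal E\le C(aM_i/b)\,\mathcal E^{1/2}$. Thus $\tilde H_i+f$ extends $H_i$ to $B_a$ with energy at most $C(aM_i/b)^2$.

The inner sum in (\ref{area}) is the sum of the same expression around all the elementary squares of $B_a$. Each of these terms is unchanged when constants are added to $H_i$ and $H_j$, so it is bounded by a product of their local gradients. By the Cauchy--Schwarz inequality the inner sum is at most $C(a/b)^2M_iM_j$ in absolute value. This proves the first of the bounds
\begin{equation}\label{pure}
{\bf P}(p\ge3)\le C(a/b)^2,\qquad{\bf P}(q\ge3)\le C(a/b)^2 .
\end{equation}
The second follows from (\ref{dual}) and the same argument for $T^*$, with the rings $a+\frac12$ and $b-\frac12$.

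It remains to treat crossings that are joined partly inside and partly outside. Suppose that $k\ge3$ for the annulus $(a,b)$. Every crossing of it contains a crossing of the narrower annulus $(2a,b/2)$, and likewise in the dual. From now on $E_{\rm in},E_{\rm mid},E_{\rm out},k,p,q$ refer to the narrower annulus. By (\ref{pure}) we need only consider $k=3$ and $p=q=2$. The three crossings then belong to different crossings of the wide annulus. So the two that are joined inside are joined by a path that visits $B_{a-1}$. Similarly, two of the three dual crossings are joined outside by a path that leaves $B_b$.

Fix $T\cap E_{\rm mid}$ and contract it. Let $Z_{\rm in}$ be the number of forests of $E_{\rm in}$ rooted at the three crossings. If one crossing $y$ is no longer a root, the number of forests is $Z_{\rm in}$ times the conductance from $y$ to the other two. By Wilson's algorithm, the branch of $y$ is the loop erasure of an excursion from $y$ to the other two. The forests in which this branch visits $B_{a-1}$ therefore number at most $Z_{\rm in}$ times the conductance between the crossings and $B_{a-1}$. By Rayleigh's principle this conductance is at most that between ring $2a$ and $B_{a-1}$, which is bounded.

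So there are at most $CZ_{\rm in}$ choices of $T\cap E_{\rm in}$. By the same argument in the dual there are at most $CZ_{\rm out}$ choices of $T\cap E_{\rm out}$. Here $Z_{\rm out}$ counts the dual forests of $E_{\rm out}$ rooted at the three dual crossings, that is, the spanning trees of the contracted graph $E_{\rm out}$. But $Z_{\rm in}Z_{\rm out}$ is the number of spanning trees with the given middle part and $p=3$. Summing over the middle part, the remaining case has probability at most $C\,{\bf P}(p\ge3)$. This proves (\ref{three}).

\bigskip
In the last step we sum over scales. Restrict a forest to $B_R$. A \emph{strand} is a component of this restriction that contains both a site adjacent to $K$ and a site of ring $R$. It is \emph{rooted} if it contains a site of $K$.

Let $8\rho\le R\le L/16$. Three strands give three crossings of the annulus $(5\rho,R)$, an event decided by the edges with no end in $B_{4\rho}$. Fix the states of all those edges, contracting the present ones and deleting the absent ones. The result is a graph $G$ to which the first half of (\ref{two}) applies; if it is disconnected there is no admissible forest. Sum over the states with three or more crossings, and use (\ref{three}) and the second half of (\ref{two}). We find
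\begin{equation}\label{rare}
\#\{\hbox{admissible forests with at least 3 strands}\}\le C\Big(\frac rR\Big)^2S\,t(D/K)\le C\Big(\frac rR\Big)^2n(D).
\end{equation}

Now fix a restriction $\omega$ of a forest to $B_R$ that has at most two strands. Let $X$ be ring $R$ with its sites identified according to the components of $\omega$. There are three cases.
\begin{itemize}
\item All strands are rooted. Then no site adjacent to $K$ has root $s$, and no completion of $\omega$ is admissible.
\item No strand is rooted. Then the completions are the spanning trees of $X_D$, and all strands receive the root $s$. Either all $t(X_D)$ completions are admissible or none is, depending only on $\omega$ and $\xi$.
\item One strand $y_1$ is unrooted and the other, $y_2$, is rooted. An admissible completion must put $y_1$ in the tree of $s$. There are $t(X'_D)\,\pi_D$ such completions, where $X'$ is $X$ with $y_1$ and $y_2$ identified. Again all or none of them are admissible, depending only on $\omega$ and $\xi$.
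\end{itemize}
By (\ref{det}) and (\ref{hit}), in each case the contribution of $\omega$ to (\ref{forest}) is a number independent of $D$, times $1+O((R/L)^\kappa)$.

Put $R_j=2^j\cdot8\rho$ for $0\le j\le j_*$, where $R_{j_*}$ is of order $L$ but small enough for these relative errors to be below $\frac12$. Classify the admissible forests by the first $j$ for which they have at most two strands in $B_{R_j}$. Membership of class $j$ is decided by the restriction to $B_{R_j}$. By (\ref{rare}), class $j$ contributes at most $C(r/R_j)^2\nu_D(\xi)$, and the unclassified forests contribute at most $C(r/L)^2\nu_D(\xi)$. Comparing $D$ with a centered square $D'\supset B_L$, class by class, we obtain
\[
|\nu_D(\xi)-\nu_{D'}(\xi)|\le C\,\big(\nu_D(\xi)+\nu_{D'}(\xi)\big)\sum_{j=0}^{j_*}\Big(\frac r{R_j}\Big)^2\Big(\frac{R_j}L\Big)^\kappa .
\]
The sum is $O(r/L)$ for $\kappa=1$ and $O((r/L)^2\ln(L/r))$ for $\kappa=2$. Let $D'$ grow to $\mathbb Z^2$. For $L/r$ large, the term $\nu_D(\xi)$ on the right can be absorbed, and (\ref{main1}) and (\ref{main2}) follow.

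\bigskip
We now show that the exponents are optimal, beginning with the square $D=B_L$ for large $L$. Let $W\subset B_{L/2}$ be connected and have connected complement. Keep a spanning tree of $W$ and one edge leaving $W$, and let $E_W$ be the set of all other edges touching $W$. Then $|E_W|\ge|W|$. The ratio $t(D-W)/t(D)$ is the probability that the uniform spanning tree avoids $E_W$. By the transfer current theorem \cite{lp} it equals $\det(1-Y_D)$, where $Y_D$ is the transfer current matrix on $E_W$.

Let $Y$ be the corresponding matrix of the infinite lattice. Both matrices are restrictions of orthogonal projections, and $Y-Y_D$ is positive semidefinite. By Thomson's principle, its diagonal entry at an edge $e$ is at least the energy outside $D$ of the infinite--lattice unit current across $e$. The expansion of $\Gamma$ shows that this energy is at least $c/L^2$. Since $0<1-Y\le1$,
\begin{equation}\label{low}
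\frac{\det(1-Y_D)}{\det(1-Y)}\ge1+{\rm tr}\,(Y-Y_D)\ge1+c\,\frac{|W|}{L^2}.
\end{equation}

For any finite set $W$, let $\xi_W(x)$ be one plus the number of right and upper neighbors of $x$ in $W$. With these heights, a site of $W$ burns only after all its remaining neighbors have burnt. Otherwise, the first site to break this rule would need a right or upper neighbor in $W$ that had broken it earlier. Conversely, $W$ burns completely once its outside neighbors have burnt. So $\nu_D(\xi_W)=t(D-W)/t(D)$, as for the minimal configurations of ref.~\cite{jw}. Taking $W=B_r$ in (\ref{low}) gives a relative error of at least $c(r/L)^2$, at every scale $r\le L/2$.

The same bound concerns the avalanches directly. These decompose into waves, and if $W$ contains the origin, the mean number of waves of shape $W$ per grain is $t(W)\,t(D-W)/t(D)$ \cite{ikp}. Here $t(W)$ counts the spanning trees of the subgraph $W$ itself. By (\ref{low}), every such wave is more frequent in the square than on the infinite lattice by a factor of at least $1+c|W|/L^2$, although it never comes near the boundary.

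For (\ref{main1}), take $r=2$. Give height $4$ to the sites $(-2,0)$, $(-1,0)$, $(0,0)$, $(0,1)$, $(1,1)$ and $(2,0)$, and height $3$ to $(1,0)$. Give the heights $\xi_W$ to the set $W$ of the other sites of $K$. Fire then passes through $K$ from $y_1=(-3,0)$ to $y_2=(3,0)$, but not backwards. A forest is admissible exactly when $y_1$ has root $s$ and no edge is attached to $K$, except possibly the one from $y_2$. Hence
\[
n(D)=t(X_D)+t(X'_D)\,\pi_D,
\]
where $X_D=D-K$ and $X'$ identifies $y_1$ with $y_2$.

By reflection symmetry, $v-\frac12$ is odd in $z_1$ and positive for $z_1<0$. Comparison with the Green function of the half--plane gives $v(z)-\frac12\ge c|z_1|/|z|^2$ there, for large $|z|$. Let $D=\{x\in B_N:x_1\ge-L\}$ and let $N\to\infty$. Then $J=\sum_x\sigma_\psi(x)H_D(x,\cdot)$ concentrates on the line $z_1=-L-1$, with mass at least $c$ on $|z_2|\le L$. By (\ref{green}), $\pi_D\ge\frac12+c/L$ for large $N$. The other factors change only by $O(L^{-2})$, by (\ref{det}). So the relative error is at least $c/L$ for large $L$, and the Theorem is proved.

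\bigskip
In summary, we have shown that an open boundary at distance $L$ changes the probability of every avalanche of radius $r$ by a relative amount controlled by $r/L$ alone. The optimal exponent for events within distance $r$ is $2$ for centrally symmetric systems and $1$ in general, and in a square every wave of topplings feels the boundary. The results hold for $r$ up to a fixed fraction of $L$. They concern the average over the periodic orbits of the automaton; particular symmetric orbits appear to behave differently \cite{lrw}. We have not shown that the logarithm in (\ref{main2}) is necessary, although the single--site calculations of ref.~\cite{pr} suggest that it is. Whether the large avalanches of the infinite lattice are themselves isotropic is not decided here.

\end{document}
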